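\documentclass[11pt]{article}
\usepackage{amssymb}
\begin{document}

\newcommand{\ul}{\underline}

\title{HYPERBOLIC 3-MANIFOLDS WITH PRESCRIBED EXCEPTIONAL DEHN FILLINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct cusped hyperbolic 3-manifolds whose exceptional Dehn fillings are
all specified in advance. It follows that every finite list of closed
non-hyperbolic 3-manifolds is the complete list of exceptional fillings of a
hyperbolic manifold, and that every positive integer is the exact number of
links sharing some hyperbolic complement.
\end{abstract}

\begin{center}
{\bf 1. INTRODUCTION}
\end{center}

\bigskip

Thurston's theorem that most Dehn fillings of a cusped hyperbolic 3-manifold are
hyperbolic [T1] started the study of those that are not, the so called
exceptional fillings. Agol [Ag] and Lackenby [La] showed that an exceptional
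filling must use a slope of length at most 6, and Lackenby and Meyerhoff [LM]
proved that a manifold with one cusp has at most ten such fillings. With several
cusps the possibilities are much richer, as one can see from the classification
carried out for the five-chain link by Martelli, Petronio and Roukema [MPR].

One can also ask the inverse question, namely which collections of manifolds, or
of slopes, make up the exceptional fillings of a hyperbolic manifold. Myers [M]
proved that any single closed 3-manifold is a filling of a hyperbolic one.
Kanenobu [Kn] constructed hyperbolic links with prescribed Brunnian properties,
and Kawauchi [Kw] showed that any link can be replaced by a hyperbolic link with
the same proper sublinks. These theorems guarantee that certain fillings are
present. To answer the question one must also know that no other exceptional
filling has appeared.

The fillings that give $S^3$ are of special interest, since they correspond to
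the links with a given complement. A knot is determined by its complement [GL],
while twisting along an unknotted component can produce infinitely many links
with the same complement [Wh]. Nontrivial surgeries giving $S^3$ on links without
unknotted components arise in the work of Berge [B] and Teragaito [Te]. Gordon [Go]
proved that, among the $k$-component links with no unknotted component and no
coaxial pair, at most $k!\,38^k$ can share a complement. To our knowledge it has
not been determined which numbers of links actually occur.

In the present paper we answer three forms of the inverse question. First, every
finite list of closed non-hyperbolic 3-manifolds, repetitions allowed, is the
complete list of exceptional fillings of a hyperbolic manifold. Second, for every
$n\geq 1$ there is a hyperbolic manifold which is the complement of exactly $n$
links and has no other exceptional filling. It has $(1+o(1))\log n/\log\log n$
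cusps, which is asymptotically the least possible for such a manifold. Third, a set
of fillings on $k\geq 2$ tori whose slopes are far apart on every torus is the
exceptional set of a hyperbolic manifold if and only if it has at most $k$
elements. For sets of slopes in arbitrary position we obtain a sufficient
condition, but not a characterization.

All three statements come from one construction. We remove a handlebody from a
given manifold and glue in the exterior of a Brunnian tangle. The change
disappears if some boundary torus is filled along a chosen slope, and it makes
every other filling hyperbolic, even when the slopes are at distance one from the
chosen ones. The two pieces we glue are supplied by the theorems of Myers and
Kawauchi, and the cut and paste arguments are of the kind used in [M]. The idea of
encoding logical conditions in the fillings that give $S^3$ appears in the work of
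de Mesmay, Rieck, Sedgwick and Tancer [MRST], where it is used to prove an
NP-hardness result.

Section 2 contains the definitions and the results we quote. The construction is
described in Section 3. In Section 4 we show that the remaining fillings are
hyperbolic and prove the realization theorem. The last section derives from it the
three statements above.

\bigskip

\begin{center}
{\bf 2. FACTS ABOUT DEHN FILLINGS}
\end{center}

\bigskip

Our 3-manifolds are compact, connected and oriented, and the surfaces in them are
two-sided. A manifold whose boundary is empty or consists of tori is called
hyperbolic if its interior has a complete hyperbolic metric of finite volume. A
slope on a torus is an isotopy class of essential simple closed curves. The distance
$\Delta(a,b)$ between two slopes is their geometric intersection number. On the
exterior of a link in $S^3$ we write $p/q$ for the slope $p\mu+q\lambda$.

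\medskip

\ul{Definition.} Let $\partial X$ consist of the tori $T_1,\dots ,T_k$. A
multislope is a tuple $s=(s_1,\dots ,s_k)$ in which $s_j$ is either a slope on
$T_j$ or the symbol $*$. It is complete if $*$ does not occur. The filling $X(s)$
is obtained by attaching a solid torus with meridian $s_j$ to each $T_j$ for which
$s_j\neq *$. We call $s$ exceptional if $X(s)$ is not hyperbolic.

\medskip

\ul{Definition.} A multislope $s$ meets a multislope $\beta$ if
$s_j=\beta_j\neq *$ for some $j$. If $\alpha$ is complete, the set $C(\alpha)$ of
all multislopes that meet $\alpha$ is called a cross. A set of multislopes is
closed if it is the intersection of a finite nonempty family of crosses.

\medskip

\ul{Definition.} A 3-manifold is simple if it is irreducible, its boundary is
incompressible, and every properly embedded incompressible annulus or torus in it
is boundary parallel.

\medskip

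The simple manifolds that we use have connected boundary of genus at least two, so
they contain no incompressible tori at all. We will need the following results.

\medskip

(2.1) (Myers [M]) If $\partial X$ contains no spheres, then every nonempty
collection of disjoint properly embedded arcs in $X$ is homotopic, relative to the
endpoints, to one whose exterior is simple.

\medskip

(2.2) (Kawauchi [Kw], applied to a tangle in a ball) Let
$t=t_1\cup\dots\cup t_k$, $k\geq 2$, be disjoint properly embedded arcs in a
3-ball ${\bf B}$. There are disjoint properly embedded arcs
$t^*=t_1^*\cup\dots\cup t_k^*$, with $\partial t_i^*=\partial t_i$, which have two
properties. The exterior of $t^*$ has a hyperbolic metric with totally geodesic
boundary, and in particular is simple. For each $j$ there is a diffeomorphism $f_j$
of ${\bf B}$, equal to the identity on $\partial{\bf B}$, such that
$f_j(t_i^*)=t_i$ for all $i\neq j$.

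\medskip

(2.3) (Thurston [T2]) Let $M$ be a Haken manifold whose boundary is empty or
consists of tori. If every incompressible torus in $M$ is boundary parallel and $M$
is not Seifert fibered, then $M$ is hyperbolic.

\medskip

(2.4) (Waldhausen, see [J]) A closed incompressible surface of genus at least two
in an irreducible Seifert fibered space cuts it into $I$-bundles.

\medskip

(2.5) (Agol [Ag] and Lackenby [La], together with geometrization [MT]) Choose
disjoint embedded horoball neighborhoods of the cusps of a hyperbolic manifold $X$.
If every slope of a complete multislope $s$ has length greater than 6, then $X(s)$
is hyperbolic.

\medskip

(2.6) (Lickorish [Li] and Wallace [Wa]) Every closed 3-manifold is obtained by
surgery on a link in $S^3$.

\medskip

(2.7) (Thurston [T1], Chapter 4) The $5/1$ surgery on the figure-eight knot is
hyperbolic and contains no incompressible surface.

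\medskip

The next lemma is a standard consequence of (2.5). It shows that the exceptional
complete multislopes always lie on a bounded number of crosses.

\medskip

\ul{Lemma 2.1.} Let $X$ be hyperbolic with boundary tori $T_1,\dots ,T_k$, $k\geq 1$.
There are sets $\Sigma_j$ of slopes on $T_j$, each having at most 44 elements at
pairwise distance at most 41, such that every exceptional complete multislope $s$
has $s_j\in\Sigma_j$ for some $j$.

\medskip

\ul{Proof:} At each cusp take the horoball on whose boundary the shortest
translation has length 1. These horoballs and their translates have disjoint
interiors. Indeed, place two of them at $\infty$ and $0$, with shortest
translations $z\mapsto z+t$ and $z\mapsto z/(uz+1)$. The first has height $|t|$,
the second has diameter $1/|u|$, and $|tu|\geq 1$ by the Shimizu--Leutbecher lemma.

Let $\Sigma_j$ consist of the slopes of length at most 6 on the $j$-th cusp torus.
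The last assertion follows from (2.5) after shrinking the horoballs slightly. Each
cusp torus has area at least $\sqrt{3}/2$, so two slopes in $\Sigma_j$ are at
distance at most $72/\sqrt{3}<42$. As in [Ag], distinct slopes of $\Sigma_j$
therefore reduce to distinct points of the projective line over the field with 43
elements, which has 44 points.$\Box$

\bigskip

\begin{center}
{\bf 3. THE BASIC CONSTRUCTION}
\end{center}

\bigskip

In this section and the next, $X$ is any 3-manifold whose boundary consists of tori
$T_1,\dots ,T_k$, with $k\geq 2$. We do not assume that it is irreducible. We fix a
complete multislope $\alpha$.

Choose disjoint collars $T_j\times[0,2]$, with $T_j=T_j\times\{0\}$, and let $X_0$
be the closure of their complement. Divide $T_j$ into two annuli $A_j$ and $B_j$
whose cores have slope $\alpha_j$. Let $\tau_1,\dots ,\tau_{k-1}$ be disjoint
properly embedded arcs in $X_0$, where $\tau_j$ joins the interior of
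$A_j\times\{2\}$ to the interior of $A_{j+1}\times\{2\}$. By (2.1) we can choose
them so that their exterior $Y$ in $X_0$ is simple. We take their regular
neighborhoods $N(\tau_j)$ so thin that the ends lie inside the annuli
$A_i\times\{2\}$.

The boundary $F$ of $Y$ is a connected surface of genus $k$. From now on we write
$B_j$ for the annulus $B_j\times\{2\}\subset F$. The cores of $B_1,\dots ,B_k$ are
independent in $H_1(F)$. In particular they are essential and no two of them are
parallel.

Now let
\begin{eqnarray*}
H=\bigcup_{j=1}^{k}\,(A_j\times[1,2])\ \cup\ \bigcup_{j=1}^{k-1}N(\tau_j).
\end{eqnarray*}
This is a chain of $k$ solid tori joined by 1-handles, and it lies in the interior
of $X$. Its boundary $G$ has genus $k$ and contains the annuli
$Q_j=A_j\times\{1\}$. The closure of $X\setminus H$ is the union of $Y$ with the
pieces
\begin{eqnarray*}
P_j=(T_j\times[0,1])\cup(B_j\times[1,2]).
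\end{eqnarray*}
Each $P_j$ is a product of a torus with an interval and meets $Y$ in $B_j$. One
boundary component of $P_j$ is $T_j$. The other is $B_j\cup A_j'$, where
$A_j'=Q_j\cup(\partial A_j\times[1,2])$ is an annulus in $G$.

\medskip

\ul{Lemma 3.1.} There are a simple manifold $H^*$ and a homeomorphism
$g:\partial H^*\rightarrow G$ with the following property. For any $j$, attach a
2-handle $N$ to $H$ along $Q_j$, and to $H^*$ along $g^{-1}(Q_j)$ by the
corresponding map. Then the homeomorphism
$\partial(H^*\cup N)\rightarrow\partial(H\cup N)$, given by $g$ and by the identity
on the two end disks of $N$, extends to a homeomorphism
$H^*\cup N\rightarrow H\cup N$.

\medskip

\ul{Proof:} The core of $Q_j$ is a longitude of the solid torus $A_j\times[1,2]$.
Hence attaching 2-handles $N_1,\dots ,N_k$ along all the $Q_j$ turns $H$ into a ball
${\bf B}$, and $H$ is the exterior of the union $t$ of their cocores. Take $t^*$ as
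in (2.2). Choose tubular neighborhoods $N_i^*$ of the arcs $t_i^*$ that meet
$\partial{\bf B}$ in the same disks as the $N_i$. Let $H^*$ be the exterior of
$t^*$, let $Q_i^*=H^*\cap N_i^*$, and let
$S=H\cap\partial{\bf B}=H^*\cap\partial{\bf B}$.

We define $g$ to be the identity on $S$. Its extension $Q_i^*\rightarrow Q_i$ is
determined, up to isotopy, only modulo Dehn twists along the core, and we normalize
it as follows. Choose a spanning arc $b_i$ of $Q_i^*$ and an arc $a_i$ in $S$ with
the same endpoints. The groups $H_1({\bf B}\setminus t_i^*)$ and
$H_1({\bf B}\setminus t_i)$ are infinite cyclic, generated by the same meridian in
$\partial{\bf B}$. We require the loops $a_i\cup b_i$ and $a_i\cup g(b_i)$ to
represent the same multiple of this meridian. A Dehn twist changes the second
multiple by one, so exactly one isotopy class of extensions satisfies the
requirement.

Fix $j$. After an isotopy relative to $\partial{\bf B}$, the diffeomorphism $f_j$
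from (2.2) carries $N_i^*$ to $N_i$ for all $i\neq j$. It is the identity on
$\partial{\bf B}$ and takes $t_i^*$ to $t_i$, so its restriction to $Q_i^*$
satisfies the same requirement as $g$. After a further isotopy it agrees with $g$ on
these annuli. Thus $f_j$ restricts to a homeomorphism
$H^*\cup N_j^*\rightarrow H\cup N_j$ with the required boundary values. Finally,
the map $g|Q_j^*$, together with the identity on the end disks, extends over the
ball $N_j^*$ and identifies it with $N=N_j$.$\Box$

\medskip

\ul{Definition.} The manifold $X^\alpha$ is obtained from $X$ by removing the
interior of $H$ and gluing in $H^*$ by means of $g$.

\medskip

Note that $\partial X^\alpha=\partial X$, so the two manifolds have the same
multislopes.

\medskip

\ul{Lemma 3.2.} If $s$ meets $\alpha$, then $X^\alpha(s)$ is homeomorphic to $X(s)$,
preserving the orientation.

\medskip

\ul{Proof:} Suppose that $s_j=\alpha_j$. The annulus $A_j\times\{0\}$ is then
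meridional in the filling solid torus, so it is the lateral boundary of a thickened
meridian disk. The union of this thickened disk with $A_j\times[0,1]$ is a 2-handle
$N$ attached to $H$ along $Q_j$. Thus $X^\alpha(s)$ is obtained from $X(s)$ by
replacing $H\cup N$ with $H^*\cup N$. The homeomorphism from Lemma 3.1 extends by
the identity over the rest of the manifold.$\Box$

\bigskip

\begin{center}
{\bf 4. THE HYPERBOLICITY CONDITIONS}
\end{center}

\bigskip

Let $s$ be a multislope that does not meet $\alpha$. We will check that
$X^\alpha(s)$ satisfies the hypotheses of (2.3).

Denote by $V_j$ the union of $P_j$ with the filling solid torus if $s_j\neq *$, and
put $V_j=P_j$ otherwise. Then
\begin{eqnarray*}
X^\alpha(s)=W\cup_G H^*,\qquad W=Y\cup V_1\cup\dots\cup V_k,\qquad Y\cap V_j=B_j.
\end{eqnarray*}
If $s_j\neq *$, then $V_j$ is a solid torus around which the cores of $B_j$ and
$A_j'$ wind $\Delta(s_j,\alpha_j)\geq 1$ times. When this number is 1, the solid
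torus is a product region between $B_j$ and $A_j'$, and attaching it does not change
the homeomorphism type of $Y$. We absorb all such $V_j$ into $Y$.

Each remaining $V_j$ is either the product of a torus with an interval, or a solid
torus with $\Delta(s_j,\alpha_j)\geq 2$. Let $B$ be the union of the corresponding
annuli $B_j$. These annuli are incompressible in $Y$, because $F$ is, and both
$B_j$ and $A_j'$ are incompressible in $V_j$.

\medskip

\ul{Lemma 4.1.} The manifold $W$ is irreducible, and $G$ is incompressible in $W$.

\medskip

\ul{Proof:} The first statement holds because $W$ is a union of irreducible
manifolds along incompressible annuli.

Suppose that $G$ compresses. Choose a compressing disk $D$, transverse to $B$, for
which $D\cap B$ has the fewest components. There are no circles in $D\cap B$, since
$B$ is incompressible. There are also no arcs that are inessential in $B$. Indeed,
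boundary compressing $D$ along the disk cut off from $B$ by an outermost such arc
would give two disks with fewer intersections, at least one of which compresses $G$.

Assume that $D\cap B$ is not empty. An outermost arc in $D$ cuts off a disk $D_0$,
properly embedded in $Y$ or in some $V_j$, whose boundary crosses the core of one of
the annuli $B_j$ exactly once. This cannot happen in $Y$, where $\partial D_0$ is
null-homotopic in $F$. Nor can it happen in $V_j$. There the algebraic intersection
number of $\partial D_0$ with the core is either $0$ or
$\pm\Delta(s_j,\alpha_j)$, and the latter occurs only when $V_j$ is a solid torus
with $\Delta(s_j,\alpha_j)\geq 2$.

Hence $D$ is disjoint from $B$. It does not lie in a $V_j$, since $A_j'$ is
incompressible. So it lies in $Y$, and $\partial D$ bounds a disk in $F$. That disk
contains none of the essential annuli $B_j$, so it is contained in $G$. This
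contradicts the choice of $D$.$\Box$

\medskip

\ul{Lemma 4.2.} Every incompressible torus in $W$ is parallel to an unfilled torus
$T_j$.

\medskip

\ul{Proof:} Isotope the torus $R$ so that it is transverse to $B$ and meets it in
the fewest circles. By incompressibility and Lemma 4.1, these circles are essential
in both $R$ and $B$.

If there are any circles, then $R\cap Y$ consists of incompressible annuli. Since
$Y$ is simple, each of them is parallel to an annulus in $F$ bounded by two core
curves of $B$. Different components of $B$ are not parallel and $F$ has genus at
least two, so this annulus in $F$ lies in a single $B_j$. Pushing an outermost
annulus of $R\cap Y$ across $B_j$ removes two circles, a contradiction.

Thus $R$ lies in $Y$ or in some $V_j$. Neither $Y$ nor a solid torus contains an
incompressible torus. Hence $R$ lies in a product $V_j=P_j$ and is parallel to
$T_j$.$\Box$

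\medskip

\ul{Proposition 4.1.} If $s$ does not meet $\alpha$, then $X^\alpha(s)$ is
hyperbolic and $G$ is incompressible in it.

\medskip

\ul{Proof:} The surface $G$ is incompressible in $W$ and in $H^*$, and both of these
are irreducible. So $X^\alpha(s)$ is irreducible, $G$ is incompressible in it, and
the manifold is Haken.

Let $R$ be an incompressible torus, isotoped to meet $G$ in the fewest circles.
These circles are essential in both surfaces. If there were any, $R\cap H^*$ would
consist of incompressible annuli. These are boundary parallel because $H^*$ is
simple, and an outermost one could be pushed into $W$. So $R$ is disjoint from $G$.
It does not lie in $H^*$, hence it lies in $W$ and is boundary parallel by Lemma 4.2.

Finally, an $I$-bundle whose boundary has genus at least two contains an essential
annulus, so $H^*$ is not an $I$-bundle. By (2.4) the manifold $X^\alpha(s)$ is not
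Seifert fibered, and (2.3) applies.$\Box$

\medskip

We can now state the realization theorem.

\medskip

\ul{Theorem 4.1.} Let $X$ be a 3-manifold whose boundary consists of $k\geq 2$ tori,
and let $Z$ be a closed set of multislopes. There is a hyperbolic manifold $X'$,
with $\partial X'=\partial X$, such that

\ a) if $s\in Z$, then $X'(s)$ is homeomorphic to $X(s)$, preserving the
orientation,

\ b) if $s\notin Z$, then $X'(s)$ is hyperbolic and contains a closed incompressible
surface of genus $k$.

\medskip

\ul{Proof:} Write $Z=C(\alpha^1)\cap\dots\cap C(\alpha^m)$. Put $X^{(0)}=X$, then
$X^{(i)}=(X^{(i-1)})^{\alpha^i}$, and $X'=X^{(m)}$. If $s\in Z$, applying Lemma 3.2
$m$ times gives a).

If $s\notin Z$, let $i$ be the largest index such that $s$ does not meet $\alpha^i$.
By Lemma 3.2 the manifold $X'(s)$ is homeomorphic to $X^{(i)}(s)$, which has the
properties listed in b) by Proposition 4.1. The multislope $(*,\dots ,*)$ lies on no
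cross, so $X'$ itself is hyperbolic.$\Box$

\medskip

\ul{Corollary 4.1.} Every closed set of multislopes on $k\geq 2$ tori is the set of
all exceptional multislopes of a hyperbolic manifold.

\medskip

\ul{Proof:} Take for $X$ the exterior of the unlink with $k$ components. Its
fillings are connected sums of solid tori, lens spaces, and copies of $S^3$ and
$S^1\times S^2$, so none of them is hyperbolic.$\Box$

\bigskip

\begin{center}
{\bf 5. SOME CONSEQUENCES FOR EXCEPTIONAL FILLINGS AND LINKS}
\end{center}

\bigskip

To apply Theorem 4.1 we need a supply of closed sets. By a clause we mean a condition
of the form ``$s$ meets $\beta$'', where $\beta$ is not necessarily complete. In
other words, a clause is a disjunction of equations $s_j=\beta_j$, with at most one
equation for each $j$.

\medskip

\ul{Lemma 5.1.} A set defined by a finite nonempty family of clauses is closed.

\medskip

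\ul{Proof:} It suffices to treat one clause. Suppose that $\beta$ has $e$ entries
equal to $*$. Complete it to $\alpha^0,\dots ,\alpha^e$, using $e+1$ different slopes
in each of these $e$ positions. If $s$ meets $\beta$, it meets every $\alpha^i$. If it
does not, then each of the $e$ positions lets $s$ meet at most one $\alpha^i$, so $s$
misses one of them.$\Box$

\medskip

Our first application settles the inverse question for slopes in general position.

\medskip

\ul{Theorem 5.1.} Let $Z$ be a set of complete multislopes on $k\geq 2$ tori, any two
of which are at distance at least 42 on every torus. Then $Z$ is the set of all
exceptional multislopes of a hyperbolic manifold with these boundary tori if and only
if $Z$ has at most $k$ elements.

\medskip

\ul{Proof:} Suppose that $Z$ is such an exceptional set. By Lemma 2.1 each $z\in Z$
has $z_j\in\Sigma_j$ for some $j$, and no two elements of $Z$ can use the same $j$.
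So $Z$ has at most $k$ elements.

Conversely, let $Z=\{z^1,\dots ,z^n\}$ with $n\leq k$. By Corollary 4.1 it is enough
to show that $Z$ is closed. The empty set is defined by two contradictory clauses, so
assume that $n\geq 1$. For each injection
$\iota:\{1,\dots ,n\}\rightarrow\{1,\dots ,k\}$ consider the clause
\begin{eqnarray*}
s_{\iota(i)}=z^i_{\iota(i)}\ \mbox{ for some }i.
\end{eqnarray*}
Every element of $Z$ satisfies all these clauses.

Let $s\notin Z$ and put $J_i=\{j\,|\ s_j\neq z^i_j\}$. Each $J_i$ is nonempty. For
$i\neq i'$ we have $J_i\cup J_{i'}=\{1,\dots ,k\}$, since $z^i_j\neq z^{i'}_j$ for all
$j$. By Hall's marriage theorem there is an injection with $\iota(i)\in J_i$ for all
$i$, and $s$ violates the corresponding clause. So $Z$ is closed by Lemma 5.1.$\Box$

\medskip

Larger finite sets are obtained from the next two lemmas.

\medskip

\ul{Lemma 5.2.} On each of $t$ tori choose $t$ different slopes
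$x_{1j},\dots ,x_{tj}$, where $j=1,\dots ,t$. The $t$ clauses ``$s_j=x_{ij}$ for some
$j$'', $i=1,\dots ,t$, have exactly $t!$ solutions, all of them complete.

\medskip

\ul{Proof:} Each coordinate of $s$ satisfies at most one clause. Hence the solutions
are given by $s_j=x_{\pi(j)j}$, with $\pi$ a permutation.$\Box$

\medskip

\ul{Lemma 5.3.} Let $Z_b$, $b\in\{0,1\}^h$, be sets of multislopes on the same tori,
each defined by finitely many clauses. Add $2h$ tori, with coordinates $u_i$ and
$v_i$, and choose on them slopes $a_i^0\neq a_i^1$ and $c_i^0\neq c_i^1$ respectively,
$i=1,\dots ,h$. Then the set
\begin{eqnarray*}
\bigcup_{b}\ \{(s,u,v)\,|\ s\in Z_b,\ u_i=a_i^{b_i}\mbox{ and }v_i=c_i^{b_i}
\mbox{ for all }i\}
\end{eqnarray*}
is closed.

\medskip

\ul{Proof:} The two clauses ``$u_i=a_i^0$ or $v_i=c_i^1$'' and ``$u_i=a_i^1$ or
$v_i=c_i^0$'' say that $(u_i,v_i)$ is $(a_i^0,c_i^0)$ or $(a_i^1,c_i^1)$. Imposed for
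all $i$, they say that $(u,v)$ encodes an element of $\{0,1\}^h$.

For every $b$ and every clause $\gamma$ defining $Z_b$, impose also the clause
``$\gamma$ holds, or $u_i=a_i^{1-b_i}$ for some $i$''. It is automatically satisfied
unless $(u,v)$ encodes $b$, in which case it reduces to $\gamma$. Now apply
Lemma 5.1.$\Box$

\medskip

\ul{Theorem 5.2.} Let $M_1,\dots ,M_r$ be closed 3-manifolds, with $M_i$ obtained by
surgery on a link of $l_i\geq 0$ components, and let $n_1,\dots ,n_r$ be positive
integers. Choose $m,h\geq 1$ such that $n_i<(m+1)!$ for all $i$ and
$2^h\geq rm(m+1)/2$. Then there is a hyperbolic manifold $X'$ with
\begin{eqnarray*}
k=l_1+\dots+l_r+m+2h
\end{eqnarray*}
cusps, and there are disjoint sets $S_1,\dots ,S_r$ of complete multislopes, such
that $S_i$ has $n_i$ elements and $X'(s)\cong M_i$ for $s\in S_i$. Every other filling
of $X'$ is hyperbolic and contains a closed incompressible surface.

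\medskip

\ul{Proof:} Let $L_i$ be a surgery link for $M_i$ with $l_i$ components. Let $X$ be
the exterior of the split union of $L_1,\dots ,L_r$ and $m+2h$ unknots. Choose $m$
slopes $x_{1j},\dots ,x_{mj}$ on each of the first $m$ unknots, and two slopes on each
of the other $2h$. We take all of them of the form $1/2^a$, with $a\geq 1$, and never
use the same exponent twice. Surgery on split unknots along such slopes does not
change a manifold.

For $1\leq i\leq r$ and $1\leq t\leq m$ define a set $Z_{i,t}$ of multislopes on the
links $L_1,\dots ,L_r$ and the first $m$ unknots by the following conditions:

\ \ - on $L_i$ the slopes are those that give $M_i$;

\ \ - on the other links $L_{i'}$ they are the meridians;

\ \ - on the first $t$ unknots they satisfy the clauses of Lemma 5.2;

\ \ - on the $j$-th unknot, for $t<j\leq m$, the slope is $x_{1j}$.

\noindent This set is defined by clauses and has $t!$ elements.

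Since $n_i<(m+1)!$, we can write $n_i=\sum_{t=1}^m d_{it}\,t!$ with
$0\leq d_{it}\leq t$. Form a list in which $Z_{i,t}$ appears $d_{it}$ times. It has at
most $rm(m+1)/2$ entries, and we pad it with empty sets to length $2^h$. Apply
Lemma 5.3 to this list, using the last $2h$ unknots as the added tori.

We obtain a closed set $Z=S_1\cup\dots\cup S_r$ of complete multislopes, where $S_i$
comes from the sets $Z_{i,t}$. Different entries of the list have different codes $b$,
so the $S_i$ are disjoint and $S_i$ has $n_i$ elements. Moreover $X(s)\cong M_i$ for
$s\in S_i$. Theorem 4.1 gives $X'$.$\Box$

\medskip

Together with (2.6) this yields the following.

\medskip

\ul{Corollary 5.1.} Every finite list of closed non-hyperbolic 3-manifolds, with
repetitions allowed, is the complete list of exceptional fillings of a hyperbolic
manifold.

\medskip

We turn to links with the same complement. Links are taken unoriented and unordered,
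and two of them are identified if a homeomorphism of $S^3$ takes one to the other.

\medskip

\ul{Theorem 5.3.} For every $n\geq 1$ there is a hyperbolic manifold which is the
exterior of exactly $n$ links in $S^3$. Its only exceptional fillings are $n$ fillings
that give $S^3$. In particular, every nonempty sublink of each of the $n$ links is
hyperbolic. If $m!\leq n<(m+1)!$ with $m\geq 1$, the number of components can be taken
to be
\begin{eqnarray*}
m+2\lceil\log_2(m^2+m)\rceil+1=(1+o(1))\frac{\log n}{\log\log n}.
\end{eqnarray*}

\medskip

\ul{Proof:} Apply the construction of Theorem 5.2 with $r=2$. Take $M_1=S^3$, $l_1=0$
and $n_1=n$. Take for $M_2$ the $5/1$ surgery on the figure-eight knot, with $l_2=1$
and $n_2=1$. Write $S_2=\{w\}$. By (2.7), the exceptional multislopes of $X'$ are
precisely the $n$ elements of $S_1$.

For $z\in S_1$, the cores of the filling solid tori form a link $L_z$ in
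$X'(z)\cong S^3$ with exterior $X'$. Every link with exterior $X'$ arises in this way.
It remains to show that the links $L_z$ are distinct.

If $L_z$ and $L_{z'}$ are equivalent, then some homeomorphism $\phi$ of $X'$ takes $z$
to $z'$, possibly permuting the boundary tori. By (2.7) and Theorem 5.2, $w$ is the
only complete multislope whose filling is hyperbolic and contains no incompressible
surface. Therefore $\phi$ takes $w$ to itself. Since $\phi$ preserves distances, the
unordered lists of numbers $\Delta(z_j,w_j)$ and $\Delta(z'_j,w_j)$ coincide.

On the torus of the figure-eight knot the distance is 1. On any other torus it is
either $0$ or
\begin{eqnarray*}
\Delta(1/2^a,1/2^{a'})=|2^a-2^{a'}|\geq 2.
\end{eqnarray*}
This number determines the pair $\{a,a'\}$. No exponent was used twice, so it
determines both the torus and the slope $z_j$ on it. Thus the list determines $z$, and
$z=z'$.$\Box$

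\medskip

The number of cusps in Theorem 5.3 cannot be lowered asymptotically. Following [MPR],
call an exceptional complete multislope isolated if the filling becomes hyperbolic
whenever one or more of its entries are replaced by $*$. The count below follows the
argument of [Go].

\medskip

\ul{Proposition 5.1.} A hyperbolic manifold with $k\geq 1$ cusps has at most $44^kk!$
isolated exceptional complete multislopes.

\medskip

\ul{Proof:} For $k=1$ this is Lemma 2.1. Let $k>1$ and let $s$ be isolated. By the same
lemma, $s_j\in\Sigma_j$ for some $j$, and there are at most $44k$ possibilities for the
pair $(j,s_j)$. Filling $T_j$ along $s_j$ gives a hyperbolic manifold with $k-1$ cusps,
on which the remaining entries of $s$ form an isolated exceptional complete multislope.
The bound follows by induction.$\Box$

\medskip

Hence, if $n$ links with $k$ components share their exterior and all their nonempty
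sublinks are hyperbolic, then $n\leq 44^kk!$. This forces
$k\geq(1-o(1))\log n/\log\log n$.

Let us point out, finally, that Corollary 4.1 does not describe all exceptional sets
for a fixed number of cusps. The ones that are not closed, such as those in which
several nearby slopes on one torus are all exceptional, lie outside the reach of our
construction.

\medskip

{\bf REFERENCES}

\medskip

[Ag] Agol, I., {\em Bounds on exceptional Dehn filling}, Geom. Topol., {\bf 4}(2000),
431--449.

[B] Berge, J., {\em The knots in $D^2\times S^1$ which have nontrivial Dehn surgeries
that yield $D^2\times S^1$}, Topology Appl., {\bf 38}(1991), 1--19.

[Go] Gordon, C. McA., {\em Links and their complements}, Contemp. Math.,
{\bf 314}(2002), 71--82.

[GL] Gordon, C. McA., Luecke, J., {\em Knots are determined by their complements},
J. Amer. Math. Soc., {\bf 2}(1989), 371--415.

[J] Jaco, W., {\em Lectures on three-manifold topology}, CBMS Regional Conference
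Series 43, Amer. Math. Soc., 1980.

[Kn] Kanenobu, T., {\em Hyperbolic links with Brunnian properties}, J. Math. Soc.
Japan, {\bf 38}(1986), 295--308.

[Kw] Kawauchi, A., {\em Almost identical imitations of $(3,1)$-dimensional manifold
pairs}, Osaka J. Math., {\bf 26}(1989), 743--758.

[La] Lackenby, M., {\em Word hyperbolic Dehn surgery}, Invent. Math.,
{\bf 140}(2000), 243--282.

[LM] Lackenby, M., Meyerhoff, R., {\em The maximal number of exceptional Dehn
surgeries}, Invent. Math., {\bf 191}(2013), 341--382.

[Li] Lickorish, W. B. R., {\em A representation of orientable combinatorial
3-manifolds}, Ann. of Math., {\bf 76}(1962), 531--540.

[MPR] Martelli, B., Petronio, C., Roukema, F., {\em Exceptional Dehn surgery on the
minimally twisted five-chain link}, Comm. Anal. Geom., {\bf 22}(2014), 689--735.

[MRST] de Mesmay, A., Rieck, Y., Sedgwick, E., Tancer, M., {\em Embeddability in
${\bf R}^3$ is NP-hard}, J. ACM, {\bf 67}(2020), Article 20.

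[MT] Morgan, J., Tian, G., {\em The geometrization conjecture}, Clay Mathematics
Monographs 5, Amer. Math. Soc., 2014.

[M] Myers, R., {\em Excellent 1-manifolds in compact 3-manifolds}, Math. Proc. Camb.
Phil. Soc., {\bf 113}(1993), 565--570.

[Te] Teragaito, M., {\em Links with surgery yielding the 3-sphere}, J. Knot Theory
Ramifications, {\bf 11}(2002), 105--108.

[T1] Thurston, W. P., {\em The geometry and topology of three-manifolds}, Lecture
notes, Princeton University, 1979.

[T2] Thurston, W. P., {\em Three dimensional manifolds, Kleinian groups and hyperbolic
geometry}, Bull. Amer. Math. Soc., {\bf 6}(1982), 357--381.

[Wa] Wallace, A. H., {\em Modifications and cobounding manifolds}, Canad. J. Math.,
{\bf 12}(1960), 503--528.

[Wh] Whitehead, J. H. C., {\em On doubled knots}, J. London Math. Soc.,
{\bf 12}(1937), 63--71.

\end{document}
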